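\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Usher's spectrality theorem from a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher proved that in a filtered Floer--Novikov complex over a Noetherian ring, the spectral number of every nonzero class is finite and attained, and boundaries have primitives with a uniformly bounded increase in action. These facts follow from his best approximation theorem over Novikov rings. We give a short proof of all of these results in full generality. It uses the ascending chain condition once and the contraction mapping principle once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Known results}
Usher \cite[Theorem 2.5]{U08} showed that, over a Novikov ring with Noetherian coefficients, every vector has a best approximation in the image of a given matrix, with a uniform bound on a preimage. From this he deduced his two theorems on spectral numbers \cite[Theorems 1.3 and 1.4]{U08}. Oh \cite{Oh} proved nondegenerate spectrality by a different method for Hamiltonian Floer homology of strongly semipositive manifolds.

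When the Novikov ring is a field, there are other approaches: through orthonormal bases \cite{U10}, standard bases \cite[\S8.1]{FOOO}, and singular value decompositions \cite{UZ}. That hypothesis excludes integer coefficients and non-injective period homomorphisms. For general Noetherian coefficients, Usher's is the only proof I know of in the literature, and recent work on integral Floer theory \cite{BX,Ra} still invokes \cite{U08}.

The difficulty is that the possible exponents may be dense in $\R$. One can then cancel leading terms forever while the order of the remainder stays bounded. Usher rules this out by confining all exponents that arise to a discrete set, built from the supports of chosen generators.

\subsection*{What is new}
The contribution of this note is a simpler proof. The chain condition gives an integer $N$ such that any term which can be cancelled at all can be cancelled with a gain of at least $1/N$ in order, using a preimage that loses at most $N$. We then cancel \emph{all} such terms of a series at once. The resulting error is a nonlinear contraction, and one fixed point gives both the best approximation and the bound on its preimage.

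This removes the following parts of the proof in \cite{U08}:
\begin{itemize}
\item the tracking of supports, and the separate treatment of terminating and non-terminating reductions (Lemma 2.1);
\item the theorem on generators of submodules (Lemma 2.3), and the second reduction procedure based on it (Lemma 2.4);
\item the separate argument for the uniform bound, and the enlargement of the exponent group and subsequent descent needed for weights (proof of Theorem 2.5);
\item the splitting of the period homomorphism (Section 3).
\end{itemize}
No generators or adapted bases are constructed. Commutativity is not used either, so we allow an arbitrary group $\Gamma$ in Theorem \ref{main}.

Two ideas are kept from \cite{U08}. The Noetherian hypothesis is applied to leading terms of the image, and a remainder is optimal once its leading term cannot be cancelled. Treating a division problem as a small perturbation of division by leading terms is classical for the Weierstrass and Grauert--Hironaka theorems; see \cite{Ga,HM}, and \cite[Proposition 3.1]{CH} for a fixed point formulation. There the coefficients lie in a field and the division operators are linear. Our argument rests on the observation that linearity is unnecessary: arbitrary choices, made degree by degree with uniform bounds, already give a contraction.

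\section{Statement}

Let $R$ be a ring with unit, $\Gamma$ a group, and $\omega\colon\Gamma\to\R$ a homomorphism. The \emph{Novikov ring} $\Lambda$ consists of the formal sums $\sum_{g\in\Gamma}a_g g$, with $a_g\in R$, that have only finitely many nonzero terms with $\omega(g)$ below any given bound. It contains the group ring $K=R[\ker\omega]$. All modules are left modules.

A \emph{weighted free module} is a module $V=\Lambda^n$, with basis $e_1,\dots,e_n$, together with real weights $t_1,\dots,t_n$. The monomial $ge_i$ has \emph{degree} $\omega(g)-t_i$. Let $V_s$ be the set of finite $R$-linear combinations of monomials of degree $s$. The elements of $V$ are exactly the sums
\[
v=\sum_{s\in\R}v_s,\qquad v_s\in V_s,
\]
with only finitely many nonzero \emph{components} $v_s$ below any given degree. Put
\[
\nu(v)=\min\{s: v_s\neq0\},\qquad \nu(0)=\infty .
\]
We use the same notation on every weighted free module, and give $\Lambda$ itself weight $0$.

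\begin{theorem}\label{main}
Suppose that $K$ is left Noetherian. Let $A\colon X\to V$ be a $\Lambda$-linear map of weighted free modules. Then there is a constant $N$ such that for every $w\in V$ there is $x_0\in X$ with
\[
\nu(x_0)\ge\nu(w)-N
\qquad\text{and}\qquad
\nu(w-Ax_0)=\sup_{x\in X}\nu(w-Ax).
\]
\end{theorem}

We record three immediate consequences of the definitions.
\begin{enumerate}
\item[(a)] For $v,v'\in V$, $\lambda\in\Lambda$ and $g\in\Gamma$,
\begin{gather*}
\nu(v+v')\ge\min\{\nu(v),\nu(v')\},\\
\nu(\lambda v)\ge\nu(\lambda)+\nu(v),\qquad
\nu(gv)=\omega(g)+\nu(v).
\end{gather*}
\item[(b)] $V$ is complete for the metric $\exp(-\nu(v-v'))$, because a Cauchy sequence is eventually constant below any given degree. The map $A$ is continuous, because (a) gives $\nu(Ax)\ge\nu(x)+\min_j\bigl(\nu(Ae_j)-\nu(e_j)\bigr)$, where $e_j$ runs over the basis of $X$.
\item[(c)] $V_s$ is a finitely generated $K$-module, because for each $i$ the set $\omega^{-1}(s+t_i)$ is empty or a single coset of $\ker\omega$.
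\end{enumerate}

\section{Proof of Theorem \ref{main}}

Call $c\in V_s$ \emph{removable} if $\nu(c-Ax)>s$ for some $x\in X$.

\subsection*{Step 1: removal is uniform}
For an integer $N\ge1$, let $L_{s,N}$ be the set of $c\in V_s$ for which some $x\in X$ satisfies
\begin{equation}\label{uniform}
\nu(x)\ge s-N,\qquad \nu(c-Ax)\ge s+1/N .
\end{equation}
By (a), $L_{s,1}\subseteq L_{s,2}\subseteq\cdots$ is a chain of $K$-submodules of $V_s$. Its union is the set of removable elements of $V_s$. It stabilizes, by (c) and the Noetherian hypothesis.

We have $L_{s+\omega(g),N}=gL_{s,N}$, and $V_s=0$ unless $s=\omega(g)-t_i$ for some $g$ and $i$. So every nonzero chain is a translate of one of the $n$ chains with $s=-t_i$. Fix an $N$ at which these $n$ chains have stabilized. Then for every $s$, every removable $c\in V_s$ admits an $x$ satisfying \eqref{uniform}.

\subsection*{Step 2: a contraction}
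We assign to each $c\in V_s$ a quotient $q(c)\in X$ and a remainder $r(c)\in V_s$.
\begin{itemize}
\item If $c$ is nonzero and removable, let $q(c)$ be any $x$ satisfying \eqref{uniform}, and put $r(c)=0$.
\item Otherwise put $q(c)=0$ and $r(c)=c$.
\end{itemize}
Define the error $E(c)=c-Aq(c)-r(c)$. All three maps vanish at $0$, and in both cases
\begin{equation}\label{bounds}
\nu(q(c))\ge s-N,\qquad \nu(E(c))\ge s+1/N .
\end{equation}
Extend the three maps to $V$ component by component:
\[
q(v)=\sum_s q(v_s),\qquad r(v)=\sum_s r(v_s),\qquad E(v)=\sum_s E(v_s).
\]
These sums converge, by \eqref{bounds} and because $r(v_s)\in V_s$. Since $A$ is additive and continuous,
\begin{equation}\label{division}
v-E(v)=Aq(v)+r(v)\qquad\text{for all }v\in V.
\end{equation}

If $\nu(v-v')=d<\infty$, then $v_s=v'_s$ for all $s<d$. Hence, by \eqref{bounds},
\[
\nu\bigl(E(v)-E(v')\bigr)
=\nu\Bigl(\sum_{s\ge d}\bigl(E(v_s)-E(v'_s)\bigr)\Bigr)\ge d+1/N .
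\]
So $E$ is a contraction with constant $\exp(-1/N)$, and $E(0)=0$.

Given $w\in V$, the contraction $v\mapsto w+E(v)$ therefore maps the closed ball $\{v:\nu(v)\ge\nu(w)\}$ to itself. By the contraction mapping principle it has a fixed point $v$ in this ball. Put $x_0=q(v)$. Then \eqref{bounds} and \eqref{division} give
\[
\nu(x_0)\ge\nu(v)-N\ge\nu(w)-N,\qquad w-Ax_0=r(v).
\]

\subsection*{Step 3: the remainder is optimal}
If $r(v)=0$ there is nothing to prove. Otherwise let $c\in V_s$ be the lowest nonzero component of $r(v)$, so that $\nu(w-Ax_0)=s$. By the definition of $r$, the element $c$ is not removable. For any $x\in X$,
\[
c-A(x-x_0)=\bigl(c-r(v)\bigr)+(w-Ax),
\]
and $\nu(c-r(v))>s$. If we had $\nu(w-Ax)>s$, this identity would show that $c$ is removable. Hence $\nu(w-Ax)\le s$ for all $x$. \qed

\section{Usher's theorems}

For a ring $K$ and any subgroup $G\le\R$, let $\Lambda_K(G)$ be the ring of series $\sum_{g\in G}c_gT^g$, with $c_g\in K$, that have finitely many nonzero terms below any given exponent. Write $\nu$ for the least exponent. For $\vec t\in\R^n$ put
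\[
\bar\nu_{\vec t}\,(a_1,\dots,a_n)=\min_i\bigl(\nu(a_i)-t_i\bigr),
\qquad \bar\nu=\bar\nu_{\vec 0}.
\]

\begin{corollary}[{\cite[Theorem 2.5]{U08}}]
Let $K$ be Noetherian, let $A$ be an $n\times m$ matrix over $\Lambda_K(G)$, and let $\vec t\in\R^n$. There is $\gamma\in\R$, depending only on $A$ and $\vec t$, such that for every $w\in\Lambda_K(G)^n$ some $x_0\in\Lambda_K(G)^m$ satisfies
\[
\bar\nu(x_0)\ge\bar\nu_{\vec t}\,(w)-\gamma,\qquad
\bar\nu_{\vec t}\,(w-Ax_0)=\sup_{x\in\Lambda_K(G)^m}\bar\nu_{\vec t}\,(w-Ax).
\]
\end{corollary}

\begin{proof}
This is Theorem \ref{main} with $R=K$, $\Gamma=G$ and $\omega$ the inclusion, with weights $\vec 0$ on $X$ and $\vec t$ on $V$.
\end{proof}

In a \emph{filtered Floer--Novikov complex} over $R$ \cite[Definition 1.1]{U08}, the group $\Gamma$ is finitely generated and abelian. It acts freely, with finitely many orbits, on a set $P$. There is an action functional $\mathcal A\colon P\to\R$ with $\mathcal A(gp)=\mathcal A(p)-\omega(g)$. The chain module $C$ consists of the sums $\sum_{p\in P}a_pp$, with $a_p\in R$, that have finitely many nonzero terms above any given action. It carries a $\Lambda$-linear differential $\partial$ that lowers action. The level of a chain and the \emph{spectral number} of a homology class $a$ are
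\[
\ell\Bigl(\sum a_pp\Bigr)=\max\{\mathcal A(p):a_p\ne0\},\qquad
\rho(a)=\inf\{\ell(c):\partial c=0,\ [c]=a\},
\]
with $\ell(0)=-\infty$.

\begin{corollary}[{\cite[Theorems 1.3 and 1.4]{U08}}]
In a filtered Floer--Novikov complex over a Noetherian ring $R$, the following hold.
\begin{enumerate}
\item[(i)] Every homology class $a$ has a representative $\alpha$ with $\ell(\alpha)=\rho(a)$.
\item[(ii)] If $a\ne0$, then $\rho(a)\in\mathcal A(P)$. In particular $\rho(a)>-\infty$.
\item[(iii)] There is $M\in\R$ such that every boundary $c$ equals $\partial h$ for some $h$ with $\ell(h)\le\ell(c)+M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $\ker\omega$ is finitely generated and abelian, so $K=R[\ker\omega]$ is a quotient of a polynomial ring over $R$ in finitely many variables. It is Noetherian by Hilbert's basis theorem. Orbit representatives $p_1,\dots,p_n\in P$, with weights $t_i=\mathcal A(p_i)$, make $C$ a weighted free module with $\nu=-\ell$.

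Apply Theorem \ref{main} to $\partial\colon C\to C$. For each cycle $c$ we obtain $h$ with $\ell(h)\le\ell(c)+N$ such that $\alpha=c-\partial h$ minimizes $\ell$ in the class $[c]$. This proves (i). If $[c]\ne0$, then $\alpha\ne0$, so $\ell(\alpha)\in\mathcal A(P)$, which proves (ii). If $[c]=0$, the minimum is $-\infty$, so $\alpha=0$ and $c=\partial h$. This proves (iii) with $M=N$.
\end{proof}

For the Floer complex of a nondegenerate Hamiltonian on a closed symplectic manifold, (ii) is the spectrality axiom \cite[Corollary 1.5]{U08}.

\begin{thebibliography}{FOOO}

\bibitem[BX]{BX} S. Bai and G. Xu, \emph{Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem[CH]{CH} S. A. Carrillo and C. A. Hurtado, \emph{Formal $P$-Gevrey series solutions of first order holomorphic PDEs}, arXiv:2002.04404.

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Spectral invariants with bulk, quasimorphisms and Lagrangian Floer theory}, Mem. Amer. Math. Soc. \textbf{260} (2019); arXiv:1105.5123.

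\bibitem[Ga]{Ga} A. Galligo, \emph{Th\'eor\`eme de division et stabilit\'e en g\'eom\'etrie analytique locale}, Ann. Inst. Fourier \textbf{29} (1979), no. 2, 107--184.

\bibitem[HM]{HM} H. Hauser and G. M\"uller, \emph{A rank theorem for analytic maps between power series spaces}, Publ. Math. IH\'ES \textbf{80} (1994), 95--115.

\bibitem[Oh]{Oh} Y.-G. Oh, \emph{Floer mini-max theory, the Cerf diagram, and the spectral invariants}, arXiv:math/0406449.

\bibitem[Ra]{Ra} M. Rabah, \emph{A Lagrangian Floer theory over the integers and finite fields}, arXiv:2611.16410.

\bibitem[U08]{U08} M. Usher, \emph{Spectral numbers in Floer theories}, Compos. Math. \textbf{144} (2008), 1581--1592; arXiv:0709.1127.

\bibitem[U10]{U10} M. Usher, \emph{Duality in filtered Floer--Novikov complexes}, J. Topol. Anal. \textbf{2} (2010), 233--258; arXiv:0912.2539.

\bibitem[UZ]{UZ} M. Usher and J. Zhang, \emph{Persistent homology and Floer--Novikov theory}, Geom. Topol. \textbf{20} (2016), 3333--3430; arXiv:1502.07928.

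\end{thebibliography}

\end{document}
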